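# On the connectivity of spaces of domino tilings of boxes in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study moves that change a domino tiling of a $d$-dimensional box only inside four consecutive floors. The box is neither refined nor enlarged. In every dimension we prove the following.

- Any two tilings are connected by such moves, and a greedy choice of moves never gets stuck.
- Any four consecutive floors can be retiled so that the number of dominoes crossing the middle is at most the average of the numbers crossing the top and the bottom.

The moves have bounded thickness but unbounded width, so the problem of connectivity by moves of bounded size is not settled here.

## 1. Introduction

In the plane, flips connect all domino tilings of a simply connected region, and height functions explain why [Th]. In dimension three, flips already fail for small boxes. Freire, Klivans, Milet and Saldanha [FKMS] added a second move, the trit. They proved that two tilings with equal flux become connected by flips and trits after sufficiently many refinements. They also asked whether boxes need refinement at all, and what happens in higher dimension.

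Later results on connectivity mostly trade refinement for extra room. Saldanha [Sa] in dimension three, and Klivans and Saldanha [KS1] in higher dimension, treat boxes whose base is not too small. They join tilings of equal twist by flips after adding floors to the box.

Less has been published for the box itself. Flips and trits suffice for three-dimensional boxes with two floors [MS]. Hartarsky, Lichev and Toninelli [HLT] showed that every tiling of a large cube has many short alternating cycles, and that cycles of length at most $4d-4$ connect the tilings of the $2\times\dots\times2$ box. On three-dimensional tori no finite set of local moves suffices, even for a fixed flux [CSW]. The survey [KS2] describes this state of affairs. We know of no earlier theorem connecting all tilings of a general box, with no extra room, by moves that are bounded in even one direction.

We prove such a theorem. Let $R$ be a box with sides $n_1,\dots,n_d$, where $d\ge2$, and let $|R|$ be its volume. A box that can be tiled has an even side, and we take $n_1$ to be even. The last direction is called vertical, and it divides $R$ into $N=n_d$ floors. A *four-floor move* removes dominoes contained in four consecutive floors and covers the same cubes in another way. The *cost* of a tiling is the number of its dominoes that are not parallel to $e_1$. Exactly one tiling, the *base tiling* $t_\oplus$, has cost zero.

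**Theorem 1.** *Let $R$ be a box of any dimension $d\ge2$, with $n_1$ even.*

(a) *Every tiling other than $t_\oplus$ admits a four-floor move that lowers its cost. In particular, any two tilings of $R$ are connected by at most $|R|$ four-floor moves.*

(b) *Any two tilings of $R$ are connected by at most $CN^3\log|R|$ four-floor moves, where $C$ is an absolute constant.*

The number four depends neither on the dimension nor on the size of the box. For a fixed base, Theorem 1 gives one finite set of moves that works for every height, with no added floors.

Theorem 1 comes from a convexity principle. Let $V_k(t)$ be the number of dominoes of $t$ that meet both floor $k$ and floor $k+1$. It is zero unless $1\le k\le N-1$.

**Theorem 2.** *Let $1\le k\le N-1$. If no move inside floors $k-1,k,k+1,k+2$ lowers the cost of $t$, then*
$$2V_k(t)\le V_{k-2}(t)+V_{k+2}(t).$$

A move in these floors changes neither $V_{k-2}$ nor $V_{k+2}$. So from any tiling, one move brings $V_k$ down to the average of these two numbers or below it.

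These results fall short of the conjecture that flips and trits connect the tilings of a three-dimensional box, and of its analogue with bounded moves in higher dimension. A four-floor move may extend across the whole base.

The closest earlier argument is the count of "authorised" vertices in [HLT]. Second differences of the numbers $V_k$ already appear there, and they are used to find short cycles. Here we run a count of that kind on the tight edges of a dual solution, which describe all optimal retilings at once. These edges satisfy a commutation rule like the one in Plünnecke's commutative graphs [Pl]. Our use of an ordering of the directions was suggested by Petridis's proof of Plünnecke's inequality [Pe]. The only outside result that we use is linear programming duality.

Section 2 fixes notation. Section 3 introduces potentials and the commutation rule. Theorem 2 is proved in Section 4 and Theorem 1 in Section 5. Section 6 collects remarks and questions.

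## 2. Preliminaries

### 2.1. Boxes and floors

We identify unit cubes with lattice points, so that
$$R=\{1,\dots,n_1\}\times\dots\times\{1,\dots,n_d\}.$$
Two cubes are *neighbors* if their difference is one of the *directions* $\pm e_1,\dots,\pm e_d$. A domino is an edge of the resulting bipartite graph, and a tiling is a perfect matching. The two cubes of a domino of a tiling are *partners*.

Write $e=e_d$. The directions $\pm e$ are *vertical* and the others are *horizontal*. Floor $k$ is $F_k=\{x\in R: x_d=k\}$, which is empty unless $1\le k\le N$. A cube $x$ is *matched up* if its partner is $x+e$, and *matched down* if its partner is $x-e$.

Two properties of $R$ will be used.

- **Squares close up.** If $s$ and $u$ are orthogonal directions and $y,\ y+s,\ y+s+u\in R$, then $y+u\in R$.
- **Rows are paired.** Put $\sigma(y)=e_1$ if $y_1$ is odd and $\sigma(y)=-e_1$ if $y_1$ is even. Then $y+\sigma(y)\in R$ for every $y\in R$. This cube is the partner of $y$ in $t_\oplus$.

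Set $c(s)=0$ for $s=\pm e_1$ and $c(s)=1$ for every other direction. The cost of a tiling is the sum of $c$ over its dominoes.

### 2.2. The setting for Theorem 2

Until the end of Section 4, fix $k$ and a tiling $t$ as in Theorem 2, and write $V_j=V_j(t)$.

Let $X$ be the set of cubes covered by those dominoes of $t$ that lie inside $F_{k-1}\cup F_k\cup F_{k+1}\cup F_{k+2}$. By hypothesis, these dominoes form a tiling of $X$ of minimum cost. The two middle floors
$$Y=F_k\cup F_{k+1}$$
are contained in $X$.

**Definition 2.1.** A cube $y\in Y$ is *exceptional* if $y+e$ is matched up or $y-e$ is matched down. Otherwise it is *regular*.

**Lemma 2.2.** *There are at most $V_{k-2}+V_{k-1}+V_{k+1}+V_{k+2}$ exceptional cubes. Every neighbor of a regular cube belongs to $X$.*

*Proof.* The floor $F_k$ has at most $V_{k+1}+V_{k-2}$ exceptional cubes, and $F_{k+1}$ has at most $V_{k+2}+V_{k-1}$. Suppose that a neighbor of $y\in Y$ lies outside $X$. Then it is a cube of $F_{k-1}$ matched down or a cube of $F_{k+2}$ matched up, so $y$ is exceptional. ∎

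## 3. Potentials

**Lemma 3.1.** *There is a function $\alpha:X\to\mathbb R$ such that*
$$\alpha(x)+\alpha(x+s)\le c(s)$$
*for all neighbors $x,\ x+s\in X$. Equality holds if and only if the domino $\{x,x+s\}$ belongs to some tiling of $X$ of minimum cost.*

*Proof.* Minimize the cost over nonnegative edge weights that sum to $1$ at every cube of $X$. The graph is bipartite, so the vertices of this polytope are the tilings of $X$. The displayed inequalities are the constraints of the dual program. Strict complementary slackness [Sch, §7.9] gives an optimal dual solution for which a constraint is an equality exactly when the corresponding edge has positive weight in some optimal primal solution. Such a primal solution is a convex combination of tilings of minimum cost. ∎

Fix such an $\alpha$, and call an edge *tight* if equality holds for it. The dominoes of $t$ inside $X$ are tight. For $w\in X$ let
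$$T(w)=\{s:\ w+s\in X\text{ and }\{w,w+s\}\text{ is tight}\}.$$
This set is nonempty.

For a regular cube $y$ and a direction $s$ with $y+s\in R$, put
$$h_y(s)=\alpha(y+s)+c(s).$$
This is well defined by Lemma 2.2. Let $S(y)$ be the nonempty set of directions at which $h_y$ attains its minimum.

The next lemma is the commutation rule. Its first part says that a step in $S$ followed by a step in $T$ can be taken in the opposite order.

**Lemma 3.2.** *Let $y$ be regular, $s\in S(y)$ and $u\in T(y+s)$.*

(i) *If $u\ne-s$, then $y+u\in R$, $u\in S(y)$ and $s\in T(y+u)$.*

(ii) *If $u=-s$, then $s=\pm e_1$. If moreover $y-s\in R$, then $-s\in S(y)$ and the edge $\{y,y-s\}$ is tight.*

*Proof.* (i) The case $u=s$ is trivial, so let $u$ be orthogonal to $s$. Put $z=y+s+u$. Since squares close up, $y+u\in R$, and since $y$ is regular, $y+u\in X$. The edge $\{y+s,z\}$ is tight, so
$$\alpha(y+u)\le c(s)-\alpha(z)=c(s)-c(u)+\alpha(y+s).$$
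This says that $h_y(u)\le h_y(s)$. As $s\in S(y)$, equality holds. Hence $u\in S(y)$ and the edge $\{y+u,z\}$ is tight.

(ii) For every direction $r$ with $y+r\in R$ we have
$$h_y(r)\le 2c(r)-\alpha(y),$$
with equality exactly when $\{y,y+r\}$ is tight. By assumption equality holds for $r=s$. Comparing with $r=\sigma(y)$ gives
$$2c(s)-\alpha(y)=h_y(s)\le h_y(\sigma(y))\le-\alpha(y).$$
So $c(s)=0$, that is, $s=\pm e_1$. If $y-s\in R$, then $h_y(s)\le h_y(-s)\le-\alpha(y)=h_y(s)$, which gives both remaining claims. ∎

**Example 3.3.** Suppose that $X$ has a unique tiling of minimum cost, so that only the dominoes of $t$ are tight. Let $y$ be regular and not at an end of its row in the direction $e_1$, and let $s\in S(y)$. Lemma 3.2 forces $\{y+s,y+2s\}$ to be a domino of $t$, pointing straight away from $y$. In the language of [HLT], the cube $y$ is "forbidden". When there are many optimal tilings this need not hold, and the sets $S$ and $T$ replace the single directions. ◇

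## 4. Convexity

We shall map the regular cubes injectively into $Y$ and show that many cubes are missed.

Order the directions separately for each of the two middle floors.

- On $F_k$, the order begins with $e,\ -e$.
- On $F_{k+1}$, the order begins with $-e,\ e$.
- On both floors, the directions $\pm e_1$ come last. The remaining directions lie in between, in any fixed order.

For a regular cube $y$, let $\lambda(y)$ be the first element of $S(y)$ in the order of its floor. For any $w\in Y$, let $\mu(w)$ be the first element of $T(w)$ in the order of its floor. Define
$$A_0=\{y\text{ regular}:\lambda(y)=\pm e_1\},\qquad A_1=\{y\text{ regular}:\lambda(y)\ne\pm e_1\},$$
$$B_0=\{w\in Y:\mu(w)=\pm e_1\},\qquad B_1=\{w\in Y:\mu(w)\ne\pm e_1\}.$$
Thus a regular cube $y$ is in $A_0$ exactly when $S(y)\subseteq\{\pm e_1\}$, and $w\in Y$ is in $B_0$ exactly when $T(w)\subseteq\{\pm e_1\}$.

Call $w\in B_1$ *spare* if the domino of $t$ covering $w+\mu(w)$ is vertical.

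**Lemma 4.1.** *There is an injection from $A_1$ to $B_1$ whose image contains no spare cube.*

*Proof.* Let $y\in A_1$ and $s=\lambda(y)$. Let $y+s+u$ be the partner of $y+s$ in $t$, so that $u\in T(y+s)$. Since $s\ne\pm e_1$, Lemma 3.2(ii) gives $u\ne-s$. By Lemma 3.2(i), the cube
$$\varphi(y)=y+u$$
belongs to $R$, and we have $u\in S(y)$ and $s\in T(\varphi(y))$.

The direction $u$ is horizontal. Indeed, if $s$ is vertical, then $u\ne s$ because $y$ is regular, and we already know that $u\ne-s$. If $s$ is horizontal, then $S(y)$ contains no vertical direction, since those come first. It follows that $w=\varphi(y)$ lies in the same floor as $y$.

Next we show that $\mu(w)=s$. Let $r\in T(w)$, and apply Lemma 3.2 to $u\in S(y)$ and $r\in T(y+u)$. Either $r\in S(y)$ or $r=\pm e_1$. In neither case does $r$ precede $s$. Since $s\in T(w)$, we obtain $\mu(w)=s$. In particular $w\in B_1$.

The cube $w$ therefore determines $s$. It then determines $y$, because $y+s$ is the partner in $t$ of $w+s$. So $\varphi$ is injective. Finally, the domino covering $w+\mu(w)$ has the horizontal direction $u$, so $w$ is not spare. ∎

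The two floors received opposite orders so that two error terms cancel in the next count.

**Lemma 4.2.** *There are at least $V_{k-1}+2V_k+V_{k+1}$ spare cubes.*

*Proof.* Consider the tight vertical edges between $F_k$ and $F_{k+1}$. Let $P$ be the number of those whose lower cube is matched down. Let $Q$ be the number of those whose upper cube is matched up.

The following cubes $w\in F_k$ are spare.

1. The cubes matched up. Here $\mu(w)=e$, and $w+e$ is matched down. There are $V_k$ of them.
2. The cubes with $e\in T(w)$ for which $w+e$ is matched up. Here $\mu(w)=e$. There are $Q$ of them.
3. The cubes matched down with $e\notin T(w)$. Here $\mu(w)=-e$, and $w-e$ is matched up. There are $V_{k-1}-P$ of them.

These three families are disjoint, so $F_k$ contains at least $V_k+V_{k-1}+Q-P$ spare cubes.

Exchanging up and down interchanges the two floors, their orders, and the numbers $P$ and $Q$. So $F_{k+1}$ contains at least $V_k+V_{k+1}+P-Q$ spare cubes. Adding the two bounds proves the lemma. ∎

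The directions $\pm e_1$ need a separate argument, because of the ends of the rows.

**Lemma 4.3.** *There is an injection from $A_0$ to $B_0$.*

*Proof.* Let $y\in A_0$ and $\sigma=\sigma(y)$. We distinguish two types.

*First type: $\sigma\in S(y)$.* Put $\psi(y)=y+\sigma$. By Lemma 3.2, each element of $T(y+\sigma)$ either equals $-\sigma$ or lies in $S(y)$. Hence $\psi(y)\in B_0$.

*Second type: $S(y)=\{-\sigma\}$.* Let $w=y-\sigma$. As above, $T(w)\subseteq\{\pm\sigma\}$. If $\sigma\in T(w)$, then Lemma 3.2(ii) with $s=-\sigma$ would give $\sigma\in S(y)$, because $y+\sigma\in R$. Therefore
$$T(w)=\{-\sigma\}.\tag{1}$$
So every tiling of $X$ of minimum cost contains the domino $\{w,w-\sigma\}$. By Lemma 3.1, no other edge at $w-\sigma$ is tight. Hence $w-\sigma\in B_0$, and we put $\psi(y)=w-\sigma=y-2\sigma$.

On cubes of the first type, $\psi$ is a restriction of the involution $y\mapsto y+\sigma(y)$, so it is injective. On cubes of the second type it is injective because $\sigma(\psi(y))=\sigma(y)$.

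Suppose that $\psi(y')=\psi(y)$, where $y'$ has the first type and $y$ the second. Keep the notation $\sigma$ and $w$ for $y$. Then $y'$ is the partner of $w-\sigma$ in $t_\oplus$, so $y'=w$. Thus $w$ is regular and $-\sigma=\sigma(w)\in S(w)$. The edge $\{w,w-\sigma\}$ is tight, and $w+\sigma=y\in R$. Lemma 3.2(ii), applied at $w$ with $s=-\sigma$, shows that the edge $\{w,y\}$ is tight. This contradicts (1). ∎

*Proof of Theorem 2.* By Lemmas 4.1, 4.2 and 4.3,
$$|A_0|+|A_1|\le|B_0|+|B_1|-(V_{k-1}+2V_k+V_{k+1}).$$
We have $|B_0|+|B_1|=|Y|$. By Lemma 2.2,
$$|A_0|+|A_1|\ge|Y|-(V_{k-2}+V_{k-1}+V_{k+1}+V_{k+2}).$$
Comparing the two bounds gives $2V_k\le V_{k-2}+V_{k+2}$. ∎

## 5. Connectivity

*Proof of Theorem 1.* (a) Suppose that no four-floor move lowers the cost of $t$. Assume that some $V_k$ is positive, and let $k$ be the largest index at which $V_k$ is maximal. Then $V_{k-2}\le V_k$ and $V_{k+2}<V_k$, contrary to Theorem 2.

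So $t$ has no vertical dominoes, and each floor is tiled separately. A floor of positive cost could be retiled as in $t_\oplus$, which would lower the cost. Hence $t=t_\oplus$.

The cost of a tiling is an integer between $0$ and $|R|/2$. Every tiling therefore reaches $t_\oplus$ in at most $|R|/2$ moves. Since moves are reversible, this proves (a).

(b) Let $m=\lceil N/2\rceil$. If $m=1$, a single move suffices, so assume $m\ge2$. For $0\le j\le m$ put
$$v_j=V_{2j},\qquad \omega_j=\sin(\pi j/m).$$
Notice that $v_0=v_m=0$.

For $1\le j\le m-1$, *updating $j$* means retiling floors $2j-1,\dots,2j+2$ at minimum cost. This is at most one four-floor move. It leaves $v_i$ unchanged for $i\ne j$, and by Theorem 2 it makes $v_j\le(v_{j-1}+v_{j+1})/2$. A *round* consists of updating $1,\dots,m-1$ in turn.

Suppose that $v_i\le a\,\omega_i$ for all $i$ at the start of a round. If these bounds still hold just before $j$ is updated, then just afterwards
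$$v_j\le a\,\frac{\omega_{j-1}+\omega_{j+1}}2=a\cos(\pi/m)\,\omega_j\le a\,\omega_j .$$
So the bounds hold throughout the round, and at its end they hold with $a\cos(\pi/m)$ in place of $a$.

Initially we may take $a=|R|$, because $v_j\le|R|/N$ and $\omega_j\ge2/m$ for $1\le j\le m-1$. Also $\cos(\pi/m)\le\exp(-\pi^2/(2m^2))$. After
$$\left\lfloor \frac{2m^2}{\pi^2}\log|R|\right\rfloor+1$$
rounds, every $v_j$ is less than $1$ and hence is zero.

At that point each of the $m$ blocks $F_{2j-1}\cup F_{2j}$ is tiled separately. One further move for each block gives $t_\oplus$. The total number of moves is at most a constant times $N^3\log|R|$. ∎

**Remark 5.1.** The difference between two tilings is a union of disjoint alternating cycles, and the change in cost is the sum of the changes along these cycles. So in Theorem 1(a) each move may be taken to switch a single alternating cycle lying in four consecutive floors. ◇

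**Corollary 5.2.** *Consider the Markov chain that chooses four consecutive floors at random and uniformly resamples the dominoes contained in them. (If $N<4$, it resamples the whole box.) For every box with $n_1$ even, this chain converges to the uniform distribution on tilings.*

*Proof.* The chain is reversible with respect to the uniform distribution, and it stays put with positive probability. It is irreducible by Theorem 1. ∎

## 6. Final Remarks

Theorem 2 can be stated in the language of [Sa, KS1]. There, a tiling is a walk in a graph whose vertices are *plugs*, the sets of vertical dominoes between two consecutive floors. In a tiling of a box, any four consecutive steps can be replaced so that the middle plug is no larger than the average of the two end plugs. Consequently, every closed walk at the empty plug can be deformed to the walk of $t_\oplus$, four steps at a time, without ever becoming longer. The results of [Sa, KS1] use only flips, but they need to lengthen the walk.

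The proof of Theorem 2 uses only that the graph is bipartite, that squares close up, and that rows are paired. It therefore applies when horizontal sides of the box are replaced by even cycles of length at least $4$. The proof of Theorem 1(b) then applies as well, so four-floor moves also connect all tilings of a thickened torus. In that case the moves may change the flux. It would be interesting to know which other bases satisfy Theorem 2, and whether fewer than four floors are enough for boxes.

The main question is whether the width of the moves can be bounded too. Each step in Section 4 is local, and the only global ingredient is the potential of Lemma 3.1. A tiling that cannot be improved inside balls of a fixed radius has a potential on each such ball, but these potentials need not have the same tight edges where the balls overlap. We have not been able to overcome this difficulty in general dimension.

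Finally, the proof of Theorem 1(b) shows that, when the cost is minimized, the numbers $V_{2j}$ decay at least as fast as a solution of the heat equation. Does the chain of Corollary 5.2 mix in polynomial time?
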